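\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\bK}{\mathbf K}
\newcommand{\E}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\sr}{_{\scriptscriptstyle\R}}
\newcommand{\crt}{^{\scriptscriptstyle CRT}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\colim}{colim}

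\begin{document}

\title[Real Kirchberg Algebras]{The Stable Real Kirchberg Algebras are Rank-4 Graph Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L80, 46L35, 55P42}

\begin{abstract}
For every $k\geq1$, we determine which stable real UCT Kirchberg algebras are the real $C^*$-algebra of a rank-$k$ graph, and which are the real $C^*$-algebra of a rank-$k$ graph with involution. The criteria are explicit conditions on $K$-theory. All of these algebras occur in rank 4 with no involution, and in rank 3 with one; the stabilized exotic Cuntz algebras show that both bounds are sharp. We also prove that the exotic Cuntz algebra $\E_n$ itself is not the algebra of a finitely aligned graph with involution of any rank. In the Appendix, we list the minimal ranks for the suspensions $S^i\R$.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{real Kirchberg algebra} we mean a real $C^*$-algebra whose complexification is separable, nuclear, simple and purely infinite, and satisfies the UCT. These algebras are classified by united $K$-theory \cite{brs}, and every countable acyclic $\mathcal{CRT}$-module is the invariant of one of them \cite{range}. The basic examples are the real forms of the Cuntz algebra $\mathcal O_n$. When $n\geq3$ is odd there is, besides the standard form, an exotic form $\E_n$, whose existence was first deduced from $K$-theory alone.

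The higher-rank graphs of Kumjian and Pask \cite{kp} are a natural place to look for models of such algebras. Complex UCT Kirchberg algebras have been modelled by hybrids of graphs and 2-graphs \cite{spielberg,cfh} and by direct limits of 2-graph algebras \cite{rss}. In the real setting, Boersema and Gillaspy \cite{bg} attached an algebra $C^*\sr(\Lambda,\gamma)$ to a $k$-graph $\Lambda$ with involution $\gamma$; see \cite{bv} for further computations. Boersema, Browne and Gillaspy \cite{bbg} then proved that $\cK\sr\otimes\E_n$ is the algebra of a 3-graph with involution, and that rank 2 does not suffice. They asked for a $K$-theoretic description of the real Kirchberg algebras that arise from higher-rank graphs, and whether $\E_n$ itself is one of them.

In this paper we answer the first question for stable algebras, in each rank separately, and we answer the second in the negative. The relevant conditions on a real $C^*$-algebra are as follows, where ``free'' means free abelian and allows the zero group.
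\begin{equation}\label{eq:table}
\begin{array}{|c|c|c|}
\hline
k & (\mathrm I_k):\ \text{with involution} & (\mathrm T_k):\ \text{trivial involution}\\
\hline\hline
1 & KU_1,\ KO_5,\ KO_7\text{ are free} & KO_5\text{ is free},\ KO_6=KO_7=0\\
\hline
2 & \begin{array}{c}\eta\colon KO_6\to KO_7\text{ factors}\\ \text{through a free group}\end{array} & KO_6\text{ is free},\ KO_7=0\\
\hline
3 & \text{no condition} & KO_7\text{ is free}\\
\hline
\geq4 & \text{no condition} & \text{no condition}\\
\hline
\end{array}
\end{equation}

Our main result (Theorem \ref{thm:main}) says that a stable real Kirchberg algebra is isomorphic to $C^*\sr(\Lambda,\gamma)$ for some $k$-graph with involution if and only if it satisfies $(\mathrm I_k)$, and that one can take $\gamma=\mathrm{id}$ if and only if it satisfies $(\mathrm T_k)$. The graphs we construct are row-finite and source-free, whereas the obstructions apply to all finitely aligned graphs. In particular, $\cK\sr\otimes\E_n$ is the real $C^*$-algebra of a 4-graph with no involution, and 4 is the least such rank. On the other hand, Theorem \ref{thm:unital} shows that no increase in rank allows one to remove the stabilization. For row-finite graphs, the necessity of $(\mathrm I_1)$ comes from \cite{mjm} (see \cite[Section 5]{bbg}), and $(\mathrm I_2)$ is the general form of the obstruction used for $\E_n$ in \cite[Theorem 3.1]{bbg}.

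The graphs in \cite{bbg} are products of 1-graphs. We instead use the factorization rules to encode attaching maps from stable homotopy theory. We first show that the $K$-theory spectrum of the algebra comes from a stable cell complex with cells in dimensions $0,\dots,k$. We then present any such complex by a $k$-dimensional cube in the Burnside category, convert the cube to a $k$-graph, and add edges to make the algebra simple and purely infinite. Cubes of this kind were used in Khovanov homotopy theory in \cite{hkk,lls}, and our graph constructions rely on the $k$-morphs of Kumjian, Pask and Sims \cite{kps}.

In Section \ref{sec:appendix} we apply the criteria to the suspensions $S^i\R$, for which the case of rank 1 with involution was settled in \cite{bbg}.

We do not characterize all of the \emph{unital} real Kirchberg algebras that are higher-rank graph algebras. Also, our construction uses simplicial approximation, and it would be interesting to have a small explicit 4-graph for $\cK\sr\otimes\E_n$.

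\section{Preliminaries}

We use the language of $\infty$-categories \cite{htt,ha}. Thus diagrams are homotopy coherent, colimits are homotopy colimits, and functors between 2-categories are pseudofunctors. We write $[X,Y]$ for homotopy classes of maps. Our suspension satisfies $\pi_i(\Sigma X)=\pi_{i-1}(X)$, which is opposite to the convention in \cite{bbg}.

\subsection{Higher-rank graphs}

A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d\colon\Lambda\to\N^k$ such that composition $\Lambda^m\times_{\Lambda^0}\Lambda^n\to\Lambda^{m+n}$ is bijective for all $m,n$, where $\Lambda^n=d^{-1}(n)$. It is \emph{row-finite} if the range maps $r\colon\Lambda^n\to\Lambda^0$ are finite-to-one, and \emph{source-free} if they are onto. It is \emph{finitely aligned} if for all $\mu,\nu$ there are only finitely many pairs $(\alpha,\beta)$ with $\mu\alpha=\nu\beta$ of degree $d(\mu)\vee d(\nu)$. Row-finite graphs have this property.

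For finitely aligned $\Lambda$, the Cuntz--Krieger algebra $C^*(\Lambda)$ of \cite{rsy2} is the closed span of the elements $s_\lambda s_\mu^*$ with $s(\lambda)=s(\mu)$. These are nonzero, and
\begin{equation}\label{eq:align}
s_\mu^*s_\nu=\sum s_\alpha s_\beta^*,
\end{equation}
summed over the pairs just described. The algebra is unital exactly when $\Lambda^0$ is finite.

\begin{definition}[cf.\ \cite{bg}]
An \emph{involution} of $\Lambda$ is a degree-preserving functor $\gamma$ with $\gamma^2=\mathrm{id}$. The real $C^*$-algebra $C^*\sr(\Lambda,\gamma)$ consists of the fixed points of the conjugate-linear automorphism $a\mapsto\bar a$ of $C^*(\Lambda)$ given by $\bar s_\lambda=s_{\gamma(\lambda)}$. We put $C^*\sr(\Lambda)=C^*\sr(\Lambda,\mathrm{id})$.
\end{definition}

To treat both columns of \eqref{eq:table} together, let $G$ be either $\Z_2$ or the trivial group. The \emph{Burnside category} $\cB$ has countable $G$-sets as objects. A morphism $V\to W$ is a span of $G$-sets $V\xleftarrow{r}E\xrightarrow{s}W$ with $r$ finite-to-one. Composition is by fibre product, and the 2-morphisms are the isomorphisms of spans. Disjoint union gives countable sums of objects, and finite sums are also products, so morphisms can be added and written as matrices. A span is \emph{full} if $r$ and $s$ are onto. Composites and direct sums of full spans are full.

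Regard $\N^k$ as a category with one object. A functor $\N^k\to\cB$ is the same as a row-finite $k$-graph with an action of $G$, the span assigned to $n$ being $\Lambda^n$. Let $\cG_k$ be the category of those functors for which the graph is source-free (possibly empty), so that $\cG_0=\cB$. A morphism $\Lambda\to\Gamma$ in $\cG_k$ is a span $E\colon\Lambda^0\to\Gamma^0$ with isomorphisms of spans
\begin{equation}\label{eq:morph}
\Lambda^n\times_{\Lambda^0}E\cong E\times_{\Gamma^0}\Gamma^n
\end{equation}
that respect composition of paths. These are equivariant versions of the $k$-morphs of \cite{kps}. An object of $\cG_k$ amounts to an object $\Gamma$ of $\cG_{k-1}$ together with an endomorphism $t$ whose map $r$ is onto; the elements of $t$ are the edges of degree $e_k$. We denote this $k$-graph by $\Gamma\rtimes t$.

\subsection{$\mathcal{CRT}$ $K$-theory}

The groups $KO_*(A)$ of a real $C^*$-algebra are the homotopy groups of a $KO$-module spectrum $\bK(A)$. The functor $\bK$ is Morita invariant, continuous and lax symmetric monoidal, and it takes extensions to cofibre sequences; see \cite{schroder} and \cite[Section 2]{lns}.

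For a $KO$-module $M$ we put $KO_*(M)=\pi_*M$ and $KU_*(M)=\pi_*(KU\otimes_{KO}M)$. With the self-conjugate groups $KT_*(M)$, these form an acyclic $\mathcal{CRT}$-module \cite{bousfield}. For $M=\bK(A)$ it is the united $K$-theory $K\crt(A)$ of \cite{kunneth}. There is a long exact sequence
\begin{equation}\label{eq:LES}
\cdots\to KO_{i-1}\xrightarrow{\eta}KO_i\xrightarrow{c}KU_i\xrightarrow{\rho}KO_{i-2}\xrightarrow{\eta}KO_{i-1}\to\cdots,
\end{equation}
where $\rho$ is realification composed with the inverse Bott map. We have $2\eta=0$, $\eta^3=0$ and $\rho\psi=-\rho$, where $\psi$ is conjugation. We write $\eta_i$ for $\eta$ on $KO_i$. Since $\eta$ is nilpotent, a map of $KO$-modules that is bijective on $KU_*$ is an equivalence.

We need two further results. The first is the classification theorem \cite[Theorem 10.2]{brs}: stable real Kirchberg algebras with isomorphic $K\crt$ are isomorphic. The second is \cite[Theorem 3.2]{bousfield}: an acyclic $\mathcal{CRT}$-module whose complex part is a free group is a free $\mathcal{CRT}$-module. Representing the free generators by maps, we see that a $KO$-module with free $KU_*$ is a sum of suspensions of $KO$, $KU$ and $KT$. As $KU_*(KT)$ is nonzero in both parities, this gives the following.

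\begin{lemma}[Bousfield]\label{lem:free}
If $KU_1(N)=0$ and $KU_0(N)$ is free, then $N$ is a direct sum of copies of $KU$, $KO$, $\Sigma^2KO$, $\Sigma^4KO$ and $\Sigma^6KO$.
\end{lemma}

Note that the last three modules have nonzero $KO_3$, $KO_5$ and $KO_7$, respectively, and that $KO$ is the only one of the five with $KO_6=0$.

\subsection{$K$-theory for higher-rank graphs}

Suppose that $A$ has an approximate unit of projections. Let $\mathrm{Proj}(A)$ be the topological groupoid of Hilbert $A$-modules with compact identity operator. Its group completion is the connective cover of $\bK(A)$, so $\bK(A)\simeq KO\otimes_{ko}\mathrm{Proj}(A)^{\gp}$. This standard description extends $\bK$ to an additive functor on the 2-category of such algebras, correspondences with nondegenerate left action by compact operators, and unitary isomorphisms.

Following \cite{kps}, a morphism $E\colon\Lambda\to\Gamma$ in $\cG_k$ gives such a correspondence,
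\[
\cH(E)=\bigoplus_{e\in E}e\otimes s_{s(e)}C^*(\Gamma),\qquad s_\lambda(e'\otimes a)=e\otimes s_\mu a .
\]
Here $(\lambda,e')$ corresponds to $(e,\mu)$ under \eqref{eq:morph}, and $s_\lambda(e'\otimes a)=0$ if $s(\lambda)\neq r(e')$. These operators are compact because $r$ is finite-to-one, and their Cuntz--Krieger relations follow from \eqref{eq:morph} and the relations in $C^*(\Gamma)$. Fibre products of spans correspond canonically to tensor products. Taking fixed points of the conjugation $e\otimes a\mapsto\gamma(e)\otimes\bar a$, we obtain a functor
\[
\bK\colon\cG_k\to\mathrm{Mod}_{KO},\qquad \bK(\Lambda)=\bK(C^*\sr(\Lambda,\gamma)),
\]
which preserves countable sums.

For $V\in\cB$, the module $\bK(V)$ has a summand $KO$ for each fixed point and a summand $KU$ for each two-point orbit. Hence
\begin{equation}\label{eq:cells}
KU_1=KO_3=KO_5=KO_7=0\quad\text{for }\bK(V),
\end{equation}
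the groups $KU_0$ and $KO_4$ are free, and $KO_6=0$ if the action is trivial.

\begin{lemma}\label{lem:pimsner}
If $t$ is a full endomorphism of $\Gamma\in\cG_{k-1}$, then $\bK(\Gamma\rtimes t)\simeq\cof(1-\bK(t))$.
\end{lemma}

\begin{proof}
By \cite[Theorem 6.8]{kps}, $C^*(\Gamma\rtimes t)$ is the Cuntz--Pimsner algebra of $\cH(t)$. Its Toeplitz extension respects the conjugations, and so has a real form
\[
0\to\cK(\mathcal F)\to\mathcal T\to C^*\sr(\Gamma\rtimes t,\gamma)\to0,
\]
where $\mathcal F$ is the Fock module over $D=C^*\sr(\Gamma,\gamma)$. The vacuum summand gives a full corner embedding $j\colon D\to\cK(\mathcal F)$. The inclusion $i\colon D\to\mathcal T$ is bijective on $KU_*$ by \cite[Theorem 4.4]{pimsner}. Thus both induce equivalences on $\bK$. As maps into $\mathcal T$, the homomorphisms $j$ and $i-j$ are orthogonal, and the correspondence of $i-j$ is the real part of $\cH(t)$ tensored with $\mathcal T$. So $\bK(j)=\bK(i)(1-\bK(t))$.
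\end{proof}

\subsection{Equivariant spectra}

Let $\cB^f\subset\cB$ consist of the finite $G$-sets, and let $\Sp^G$ be the stable category of additive functors $(\cB^f)^{\op}\to\Sp$. These are the spectral Mackey functors of \cite{barwick}. Each $V\in\cB$ defines an object $\bS_V$ by
\[
\bS_V(U)=\cB(U,V)^{\gp},
\]
the group completion of the groupoid of spans. The functor $V\mapsto\bS_V$ preserves countable sums. For finite $U$, the Yoneda lemma gives $[\Sigma^j\bS_U,X]=\pi_jX(U)$.

By \cite[Proposition 5.5.8.15]{htt} and \cite[Corollary 1.4.4.5]{ha}, the restriction of $\bK$ to $\cB^f$ extends to a colimit-preserving functor
\[
\Phi\colon\Sp^G\to\mathrm{Mod}_{KO}.
\]
Functoriality of $\bK$ gives, by adjunction, a natural map $\Phi\bS_V\to\bK(V)$ for all $V\in\cB$. It is an equivalence, since both sides preserve sums.

The Barratt--Priddy--Quillen--Segal theorem \cite{segal} identifies the group completion of the free symmetric monoidal groupoid on a groupoid $\mathcal A$ with $\Sigma^\infty_+B\mathcal A$. For trivial $G$ it shows that $\Sp^G=\Sp$ and $\Phi=KO\otimes-$. For $G=\Z_2$, splitting a $G$-set into fixed points and free orbits gives
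\begin{equation}\label{eq:split}
\bS_V(G)=\Sigma^\infty_+V,\qquad \bS_V(*)=\Sigma^\infty_+V^G\oplus\Sigma^\infty_+V_{hG}.
\end{equation}

\begin{definition}
An object $X\in\Sp^G$ is a \emph{$k$-complex} if there are maps $0=X_{-1}\to X_0\to\dots\to X_k=X$ with cofibres $X_j/X_{j-1}\simeq\Sigma^j\bS_{V_j}$, where $V_j\in\cB$.
\end{definition}

\section{Non-Existence of Graphs of Small Rank and of Unital Models}

Throughout this section, $(\Lambda,\gamma)$ is a finitely aligned $k$-graph with involution and $A=C^*\sr(\Lambda,\gamma)$. As in \cite{evans,bg}, we study $A$ through the crossed product by the gauge action.

Let $\theta_{l,m}$ be the matrix units of $\cK(\ell^2\Z^k)$, and extend the conjugation to $C^*(\Lambda)\otimes\cK(\ell^2\Z^k)$ by fixing them. For $n\in\Z^k$ and $s(\lambda)=s(\mu)$, put
\[
[\lambda,\mu]_n=s_\lambda s_\mu^*\otimes\theta_{n-d(\lambda),\,n-d(\mu)}.
\]
For fixed $n$ these form one system of matrix units for each vertex. Let $B_n$ be the real form of their closed span. It is a direct sum of real and complex algebras of compact operators, and $\bK(B_n)\simeq\bK(\Lambda^0)$. By \eqref{eq:align} we have $B_mB_n\subseteq B_{m\vee n}$. So $B_S=\overline{\sum_{n\in S}B_n}$ is a real $C^*$-algebra whenever $S\subseteq\Z^k$ is closed under $\vee$.

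The complexification of $B=B_{\Z^k}$ is $C^*(\Lambda)\rtimes\mathbb T^k$. The dual action is generated by the translations $x_i\colon[\lambda,\mu]_n\mapsto[\lambda,\mu]_{n+e_i}$. The Takai isomorphism is given by the inclusion of $B$ and the regular representation of $\Z^k$, so it respects conjugations, and $B\rtimes\Z^k\cong A\otimes\cK\sr$. Put $B^j=B\rtimes\Z^j$, using $x_1,\dots,x_j$. The real Pimsner--Voiculescu sequence \cite{schroder} gives exact sequences of $\Z[\Z^k]$-modules
\begin{equation}\label{eq:PV}
0\to KO_q(B^{j-1})/(1-x_j)\to KO_q(B^j)\to KO_{q-1}(B^{j-1})^{x_j}\to0,
\end{equation}
where the superscript $x_j$ denotes fixed elements. The same holds for $KU$.

\begin{lemma}\label{lem:generate}
For $S$ closed under $\vee$, the groups $KO_q(B_S)$ and $KU_q(B_S)$ are generated by the images of the corresponding groups of $B_n$, $n\in S$. In particular, $B_S$ has the vanishing properties \eqref{eq:cells}, and $KO_6(B_S)=0$ if $\gamma=\mathrm{id}$.
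\end{lemma}

\begin{proof}
By continuity we may assume that $S$ is finite, and we induct on $|S|$. If $n$ is minimal in $S$, then $B_{S\setminus\{n\}}$ is an ideal of $B_S$, and $B_n$ maps onto the quotient. Every quotient of $B_n$ is a direct summand, so this map is onto in $K$-theory. Exactness finishes the induction.
\end{proof}

For row-finite source-free graphs, the next lemma follows from the chain complexes of \cite{evans,bg}.

\begin{lemma}\label{lem:invariants}
The subgroups of $\Z^k$-fixed elements in $KU_0(B)$, $KO_4(B)$ and $KO_6(B)$ are free.
\end{lemma}

\begin{proof}
Since $KO_3(B)=KO_5(B)=0$, the map $c$ is injective on $KO_4(B)$ and $KO_6(B)$. It therefore suffices to treat $KU_0$, and for the rest of the proof we complexify all algebras.

Fix $n\in\N^k$ and $e=e_i$, and write $[a,b]$ for an order interval in $\Z^k$. We claim that
\begin{equation}\label{eq:excision}
B_{[0,n+e]}/B_{[e,n+e]}\longrightarrow B_{[0,n+2e]}/B_{[e,n+2e]}
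\end{equation}
is an isomorphism. Both sides are quotients of $B_S$, where $S=\{m\in[0,n]:m_i=0\}$. So we must show that every $b\in B_S\cap B_{[e,n+2e]}$ lies in $B_{[e,n+e]}$.

The projections $[\lambda,\lambda]_m$ with $m_i=1$ and $d(\lambda)\in\{e,2e,\dots\}$ are mutually orthogonal. Let $q$ run through their finite sums, and let $p$ be the multiplier $\sum_{l_i\leq0}1\otimes\theta_{l,l}$. If $m'\in S$ and $[\lambda,\lambda]_m[\mu,\nu]_{m'}\neq0$, then $m-d(\lambda)\leq m'$, so $m\vee m'=m'+e$. Thus $qB_S\subseteq B_{[e,n+e]}$. If instead $m'_i\geq1$, then $q[\mu,\nu]_{m'}=p[\mu,\nu]_{m'}$ for large $q$. Indeed, put $l=m'-d(\mu)$. Both sides vanish if $l_i>0$, and otherwise $\mu$ has an initial segment of degree $(1-l_i)e$. Hence $b=pb=\lim qb\in B_{[e,n+e]}$, as claimed.

Put $D_n=K_0(B_{[0,n]})$. Inclusion and translation give maps $\iota,x_i\colon D_n\to D_{n+e_i}$. Since $K_1(B_{[0,n+2e]})=0$, the Mayer--Vietoris sequence arising from \eqref{eq:excision} shows that
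\begin{equation}\label{eq:MV}
0\to D_n\xrightarrow{(x_i,\ \iota)}D_{n+e_i}\oplus D_{n+e_i}\xrightarrow{(\iota,\ -x_i)}D_{n+2e_i}
\end{equation}
is exact. Let $H_n=\{z\in D_n:\iota z=x_jz\text{ in }D_{n+e_j}\text{ for all }j\}$. Then $\iota\colon H_n\to H_{n+e_i}$ is injective by \eqref{eq:MV}. It is also onto. For given $z\in H_{n+e_i}$, \eqref{eq:MV} provides $w\in D_n$ with $\iota w=x_iw=z$. For $j\neq i$, the element $\iota w-x_jw$ of $D_{n+e_j}$ is killed by both maps to $D_{n+e_j+e_i}$, so it is zero. Thus $w\in H_n$.

It follows that $H_0$ is isomorphic to the group of elements of $D_\infty=K_0(B_{\N^k})$ fixed by all $x_j$. Finally, $K_0(B)=\varinjlim(D_\infty,x_1\cdots x_k)$, and the connecting map is the identity on fixed elements. So $K_0(B)^{\Z^k}\cong H_0$, a subgroup of the free group $D_0=\Z[\Lambda^0]$.
\end{proof}

\begin{theorem}\label{thm:necessary}
The algebra $A=C^*\sr(\Lambda,\gamma)$ of a finitely aligned $k$-graph with involution satisfies $(\mathrm I_k)$. If $\gamma=\mathrm{id}$, it satisfies $(\mathrm T_k)$.
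\end{theorem}

\begin{proof}
We combine \eqref{eq:PV} with the two lemmas. If $k=1$, then $KU_1(A)$, $KO_5(A)$ and $KO_7(A)$ are the three groups of Lemma \ref{lem:invariants}.

Let $k=2$. Since $KO_5(B)=0$, the map $KO_6(B)\to KO_6(B^1)$ is onto and $KO_5(B^1)\cong KO_4(B)^{x_1}$. So the cokernel of $KO_6(B)\to KO_6(A)$ is the free group $KO_4(B)^{\Z^2}$. As $KO_7(B)=0$, the map $\eta_6$ factors through this cokernel.

If $\gamma=\mathrm{id}$, then $KO_i(B)=0$ for $5\leq i\leq7$. Induction on $j\leq\min(k,3)$ gives $KO_{4+j}(B^j)\cong KO_4(B)^{\Z^j}$ and $KO_i(B^j)=0$ for $4+j<i\leq7$. For $k\leq 3$, the case $j=k$ gives $(\mathrm T_k)$.
\end{proof}

For odd $n\geq3$, the table of $K$-groups in \cite[Section 3]{bbg} gives
\begin{equation}\label{eq:En}
KO_5(\E_n)=0,\qquad KO_6(\E_n)\cong KO_7(\E_n)\cong\Z_2,\qquad\eta_6\neq0.
\end{equation}
The next proof adapts the classical argument for the rigidity of Koszul homology \cite{serre}.

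\begin{theorem}\label{thm:unital}
If $\Lambda^0$ is finite and $KO_5(A)=0$, then $\eta_6=0$ on $KO_6(A)$. Consequently, neither $\E_n$ nor any unital algebra Morita equivalent to it is the real $C^*$-algebra of a finitely aligned $k$-graph with involution, for any $k$.
\end{theorem}

\begin{proof}
Let $R=\Z[\Z^k]$, with augmentation ideal $\mathfrak a$. The groups $KO_q(B_0)$ are finitely generated and each $B_n$ is a translate of $B_0$. So $KO_q(B)$ is a finitely generated $R$-module by Lemma \ref{lem:generate}. Since $R$ is Noetherian, \eqref{eq:PV} shows that each $KO_q(B^j)$ is finitely generated too.

Let $L^j_q$ be the localization of $KO_q(B^j)$ at the multiplicative set $1+\mathfrak a$. The action on $B^k$ is inner, so $L^k_q=KO_q(A)$. In particular $L^k_5=0$. If $L^j_5=0$, then $L^{j-1}_5=(1-x_j)L^{j-1}_5$ by \eqref{eq:PV}. As $1-x_j$ lies in the Jacobson radical of the localized ring, Nakayama's lemma gives $L^{j-1}_5=0$. Hence $L^j_5=0$ for all $j$.

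By \eqref{eq:PV}, each map $L^{j-1}_6\to L^j_6$ is now onto, and so is $L^0_6\to KO_6(A)$. This map intertwines $\eta$, and $L^0_7=0$. Thus $\eta_6=0$. The last statement follows from \eqref{eq:En}.
\end{proof}

\section{Existence of Graphs of Optimal Rank}

We pass from a $KO$-module to a $k$-complex, from there to a cube in $\cB$, and finally to a $k$-graph. The conditions \eqref{eq:table} make sense for any $KO$-module, and we call a module \emph{countable} if its homotopy groups are countable.

We begin with a lifting lemma for $G=\Z_2$. Let $\tau\colon\bS_*\to\bS_G$ be induced by the span $*\leftarrow G\xrightarrow{=}G$, and put $Q=\cof\tau$. Then $\Phi\tau$ is the complexification map $KO\to KU$, so $\Phi Q\simeq\Sigma^2KO$.

\begin{lemma}\label{lem:lift}
Let $G=\Z_2$. Every map $g\colon\bK(V_1)\to\bK(V_0)$ has a lift $f\colon\bS_{V_1}\to\bS_{V_0}$ such that
\[
\Phi\colon[\Sigma W,\cof f]\to[\Sigma\Phi W,\cof g]
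\]
is onto for $W=\bS_G$, $\bS_*$ and $Q$.
\end{lemma}

\begin{proof}
Taking fixed points of $G$-sets and spans preserves sums and fibre products. Just as for $\Phi$, it induces a colimit-preserving functor $\phi\colon\Sp^G\to\Sp$ with $\phi\bS_V=\Sigma^\infty_+V^G$. This functor takes $Q\to\Sigma\bS_*$ to an equivalence. We claim the following for each $V\in\cB$.
\begin{enumerate}
\item[(a)] $\Phi\colon[\bS_G,\bS_V]\to[KU,\bK(V)]$ is bijective.
\item[(b)] $(\Phi,\phi)$ identifies $[\bS_*,\bS_V]$ with the group of pairs $(x,y)\in KO_0(\bK(V))\oplus\Z[V^G]$ whose coefficients at each fixed point agree modulo 2.
\item[(c)] $(\Phi,\phi)\colon[Q,\bS_V]\to[\Phi Q,\bK(V)]\oplus\pi_1(\Sigma^\infty_+V^G)$ is bijective.
\end{enumerate}
By compactness it suffices to take $V=*$ or $V=G$, and we use \eqref{eq:split}. In (a), the basis elements go to realification when $V=*$, and to $1$ and $\psi$ when $V=G$; these are bases of the targets. In (b) with $V=*$, the $G$-sets $*$ and $G$ go to $(1,1)$ and $(2,0)$. With $V=G$, the generator $\tau$ goes to the generator $c$.

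For (c), use the exact sequence
\[
\pi_1\bS_V(G)\xrightarrow{\tau^*}\pi_1\bS_V(*)\to[Q,\bS_V]\to\pi_0\bS_V(G)\xrightarrow{\tau^*}\pi_0\bS_V(*)
\]
and its analogue for $KO$-modules. In terms of \eqref{eq:split}, $\tau^*$ is induced by $V\to V_{hG}$. If $V=G$, it is onto on $\pi_1$, while $\pi_1KU=0$. So (c) follows from (a) and (b). If $V=*$, then $\tau^*$ is injective on $\pi_0$, and $[Q,\bS_*]=\Z_2\oplus\Z_2$. The generators are represented by the nontrivial automorphisms of the $G$-sets $*\sqcup*$ and $G$. Likewise $[\Phi Q,KO]=KO_1(\R)$, where an orthogonal transformation is detected by its determinant. The two automorphisms act on the corresponding real Hilbert spaces as the flip of $\R^2$ and as conjugation on $\C$, both of determinant $-1$. On fixed points, the first is a transposition and the second is trivial. Their images under $(\Phi,\phi)$ are therefore $(1,1)$ and $(1,0)$, proving (c).

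By (a) and (b), $g$ has a lift $f$. Moreover, we may replace $h=\pi_0\phi(f)\colon\Z[V_1^G]\to\Z[V_0^G]$ by any homomorphism with the same reduction $\bar h$ modulo 2. Enumerate $V_1^G=\{v_1,v_2,\dots\}$ and choose $h$ recursively. If $\bar h(v_n)$ lies in the span of the earlier $\bar h(v_i)$, choose integers $a_i$ with $\bar h(v_n)=\sum_{i<n}a_i\bar h(v_i)$ and put $h(v_n)=\sum_{i<n}a_ih(v_i)$. Otherwise choose any lift. The resulting vectors $v_n-\sum a_iv_i$ span $\ker\bar h$, so $\ker h\to\ker\bar h$ is onto.

Now compare the exact sequence
\[
[\Sigma W,\bS_{V_0}]\to[\Sigma W,\cof f]\to\ker\bigl([W,\bS_{V_1}]\xrightarrow{f_*}[W,\bS_{V_0}]\bigr)\to0
\]
with the corresponding sequence for $g$. It suffices to show that $\Phi$ is onto on the outer terms. On the left, the target is zero by \eqref{eq:cells} unless $W=\bS_*$. In that case it is $KO_1=\eta KO_0$, which is in the image by (b), since $\eta$ comes from the sphere spectrum.

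On the right, the cases $W=\bS_G$ and $W=Q$ follow from (a) and (c), as those bijections are natural with respect to $f$. For $W=\bS_*$, let $g_*x=0$ and choose a pair $(x,y)$ as in (b). Then $f_*(x,y)=(0,hy)$, so $hy$ is even. There is thus $y'\equiv y\pmod2$ with $hy'=0$, and $(x,y')$ is a lift of $x$ in $\ker f_*$.
\end{proof}

\begin{proposition}\label{prop:complex}
Let $M$ be a countable $KO$-module and $k\geq1$. Suppose that $G$ is trivial and $M$ satisfies $(\mathrm T_k)$, or that $G=\Z_2$ and $M$ satisfies $(\mathrm I_k)$. Then $M\simeq\Phi X$ for some $k$-complex $X$.
\end{proposition}

\begin{proof}
\emph{Suppose first that $G$ is trivial.} We may assume $k\leq4$. Let $(\mathrm T_0)$ be the condition that $KO_4$ is free and $KO_5=KO_6=KO_7=0$. We show by induction on $k\geq0$ that $(\mathrm T_k)$ gives a filtration $0=M_{-1}\to M_0\to\dots\to M_k=M$ with $M_j/M_{j-1}\simeq\Sigma^j\bK(V_j)$.

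For $k=0$, \eqref{eq:LES} shows that $KU_7(M)=0$ and that $KU_6(M)$ embeds in $KO_4(M)$. Lemma \ref{lem:free} applies, and only $KO$ occurs because $KO_6(M)=0$.

For $k\geq1$, choose $P=\bK(V)\to M$ that is onto on $KO_0$, and let $N$ be its fibre. Then
\[
KO_7(N)=0,\qquad KO_6(N)\cong KO_7(M),\qquad KO_5(N)\cong KO_6(M),
\]
and $0\to KO_5(M)\to KO_4(N)\to KO_4(P)$ is exact. Hence $N$ satisfies $(\mathrm T_{k-1})$. From its filtration we obtain that of $M$ by putting $M_j=\cof(N_{j-1}\to P)$.

Now suppose that $M_j\simeq KO\otimes X_j$ for a $j$-complex $X_j$, where $j<k$; this holds for $j=0$. The unit $\bS\to KO$ is bijective on $\pi_0,\pi_1,\pi_2$, and $\pi_3KO=0$. So its cofibre $C$ has $\pi_iC=0$ for $0\leq i\leq3$. As $X_j$ has cells in dimensions $0,\dots,j$ and $j\leq3$, we get $\pi_j(C\otimes X_j)=0$. Thus $\pi_jX_j\to\pi_jM_j$ is onto. The module $M_{j+1}$ is obtained by attaching cells along elements of $\pi_jM_j$, and lifting these elements gives $X_{j+1}$.

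\emph{Now let $G=\Z_2$.} To a countable module $M$ and a subgroup $S\subseteq\ker\eta_6$ we associate a fibre sequence
\[
N(M,S)\to P=\bK(V)\to M
\]
as follows. The subgroup $S'=\rho^{-1}(S)$ of $KU_0(M)$ is $\psi$-invariant and contains $c(KO_0(M))$. Give $P$ a summand $KO$ for each element of $KO_0(M)$ and a summand $KU$ for each element of $S'$, mapped to $M$ by that element. Then $P\to M$ is onto on $KO_0$ and has image $S'$ on $KU_0$. Since $KO_6(P)=\rho(KU_0(P))$, its image on $KO_6$ is $S$. By \eqref{eq:cells}, the module $N=N(M,S)$ has
\begin{equation}\label{eq:N}
KO_7(N)=0,\qquad KO_5(N)\cong KO_6(M)/S,\qquad KU_1(N)\cong(\ker\eta_6)/S.
\end{equation}

Consider the special case in which $KU_1(M)$ and $KO_7(M)$ are free. Then $\eta_6=0$, and we take $S=KO_6(M)$. All three groups in \eqref{eq:N} vanish, and $KU_0(N)$ is free because $0\to KU_1(M)\to KU_0(N)\to KU_0(P)$ is exact. By Lemma \ref{lem:free},
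\begin{equation}\label{eq:special}
N(M,KO_6(M))\simeq\bK(V')\oplus\bigoplus\Sigma^2KO .
\end{equation}
If $KO_5(M)$ is also free, so that $M$ satisfies $(\mathrm I_1)$, then no summand $\Sigma^2KO$ occurs. Indeed, $\eta_4=0$ gives $KO_4(M)=\rho(KU_6(M))$. As $P\to M$ is onto on $KU_6$, it is onto on $KO_4$, and so $KO_3(N)=0$. In this case $M$ is the cofibre of a map $\bK(V')\to\bK(V)$, and Lemma \ref{lem:lift} settles $k=1$.

It remains to treat $k=2,3$. If $k=2$, then $(\mathrm I_2)$ provides $S\subseteq\ker\eta_6$ with $KO_6(M)/S$ free. If $k=3$, take $S=\ker\eta_6$. Form $N=N(M,S)\to P_0\to M$. By \eqref{eq:N}, the special case applies to $N$, and $N$ satisfies $(\mathrm I_1)$ when $k=2$. We obtain a fibre sequence $N'\to P_1\to N$ with
\[
N'\simeq\Phi W,\qquad W=\bS_{V_2}\oplus\bigoplus Q,
\]
where no summand $Q$ occurs if $k=2$. Let $g$ be the composite $P_1\to N\to P_0$. The octahedral axiom gives a cofibre sequence $\Sigma N'\to\cof g\to M$. By Lemma \ref{lem:lift}, its first map lifts to a map $\Sigma W\to\cof f$. The cofibre $X$ of this lift has $\Phi X\simeq M$. It is a $k$-complex, because $\cof f$ is a 1-complex and $\Sigma^2Q$ is built from $\Sigma^2\bS_G$ by attaching $\Sigma^3\bS_*$.
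\end{proof}

A \emph{$k$-cube} is a functor $F\colon(0\to1)^k\to\cB$. We call it \emph{full} if all of its spans are full. The \emph{total cofibre} of a cube in a stable category is obtained by taking cofibres in each of the $k$ directions in turn.

\begin{proposition}\label{prop:cube}
For $k\geq1$, every $k$-complex $X$ is the total cofibre of $\bS_F$ for some full $k$-cube $F$.
\end{proposition}

\begin{proof}
\emph{Step 1: a simplicial model.} For $j=0,\dots,k$ we construct a simplicial object $Y$ of $\cB$, with geometric realization $|\bS_Y|\simeq X_j$, such that
\begin{enumerate}
\item[(i)] the map $\colim_{\Delta_{\leq k}^{\op}}\bS_Y\to|\bS_Y|$ is an equivalence, and
\item[(ii)] the monoid $\pi_0|\cB(U,Y)|$ is a group for each orbit $U$.
\end{enumerate}

We use the following gluing operation. Let $K\subseteq K'$ be finite simplicial sets of dimension at most $k$, and let $V\in\cB$. A map of simplicial spaces $K\to\cB(V,Y)$ is the same as a map $K\times V\to Y$ of simplicial objects. In each degree, $K\times V\to K'\times V$ is the inclusion of a summand. Hence the pushout $Y\cup_{K\times V}(K'\times V)$ exists, with terms $Y_n\sqcup(K'_n\setminus K_n)\times V$, and $\bS_{(-)}$ preserves it. Countably many such gluings can be made at once. They preserve (i), because the realization of a simplicial set of dimension at most $k$ is its colimit over $\Delta_{\leq k}^{\op}$.

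For $j=0$ we imitate Quillen's $S^{-1}S$ construction. Take the constant object $V_0\sqcup V_0$ and glue on $\Delta^1\times V_0$, with one end attached by zero and the other by the diagonal $V_0\to V_0\sqcup V_0$. The realization is the cofibre of the diagonal, which is $\bS_{V_0}$. For spans $a,b\colon U\to V_0$, the sum $(a,b)+(b,a)$ is diagonal, and so is joined to zero by an edge. This gives (ii).

Suppose that $Y$ models $X_j$, where $j<k$. The object $X_{j+1}$ is the cofibre of a countable sum of maps $\alpha\colon\Sigma^j\bS_U\to X_j$ with $U$ an orbit. Group completion commutes with realization, and realizations of $E_\infty$-monoids are computed on the underlying spaces. So (ii) gives
\[
|\cB(U,Y)|\simeq\Omega^\infty X_j(U).
\]
Thus $\alpha$ is represented by a pointed map $S^j\to|\cB(U,Y)|$.

Any simplicial space receives a map from a simplicial set that is an equivalence on realizations. To see this, choose a Reedy fibrant bisimplicial model $Z_{\bullet,\bullet}$, with second index the space direction. Each vertex map $Z_{\bullet,m}\to Z_{\bullet,0}$ is then a trivial Kan fibration, so $Z_{\bullet,0}$ will do. By simplicial approximation, our map is therefore homotopic to the realization of a map $K\to\cB(U,Y)$, where $(K',K)$ is an iterated subdivision of $(\Delta^{j+1},\partial\Delta^{j+1})$.

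Glue on $K'\times U$ along this map, for every $\alpha$. On realizations, this forms the pushout along the projection
\[
S^j_+\otimes\bS_U\simeq\bS_U\oplus\Sigma^j\bS_U\longrightarrow\bS_U\simeq D^{j+1}_+\otimes\bS_U.
\]
The attaching map is $\alpha$ on the second summand, so the new realization is $X_{j+1}$. Every vertex of $K'$ is joined by an edge path to a vertex of $K$. Hence the monoids in (ii) are replaced by quotients, and remain groups.

\emph{Step 2: from simplices to cubes.} Let $Y$ model $X$. Let $\cP$ be the category $\bullet\leftarrow\bullet\to\bullet$. We identify $\cP^k$ with the poset of faces of $[0,1]^k$, with arrows from a face to its subfaces. Label a vertex $v$ of the cube by the largest $i$ with $v_i=1$, and label the origin by $0$. Let $\ell(\sigma)$ be the set of labels on a face $\sigma$. If $\mathcal N$ is the poset of nonempty subsets of $\{0,\dots,k\}$, we have functors
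\[
\cP^k\xrightarrow{\ \ell\ }\mathcal N^{\op}\longrightarrow\Delta_{\leq k}^{\op}.
\]
The second is cofinal, that is, restriction along it preserves colimits, by \cite[Lemma 1.2.4.17]{ha}. For the first, by Quillen's Theorem A \cite[Theorem 4.1.3.1]{htt}, we must show for $S\in\mathcal N$ that the union $R_S$ of the faces with $\ell(\sigma)\subseteq S$ is contractible. If $S=\{0\}$ it is a point. Otherwise let $m=\max S$. Inside $[0,1]^m$ we have
\[
R_S=\bigl([0,1]^{m-1}\times\{1\}\bigr)\cup\bigl(R_{S\setminus\{m\}}\times[0,1]\bigr),\qquad R_\emptyset=\emptyset,
\]
and this deformation retracts onto its first term. So restricting $Y$ gives a diagram $D\colon\cP^k\to\cB$ with $\colim\bS_D\simeq X$.

\emph{Step 3: from pushouts to cofibres.} In any category with biproducts, assign to a diagram $V\xleftarrow{a}U\xrightarrow{b}W$ the morphism
\[
\begin{pmatrix}1&0&0&0\\1&a&0&0\\0&1&1&0\\0&0&b&1\\0&0&0&1\end{pmatrix}
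\colon V\oplus U\oplus U\oplus W\longrightarrow V\oplus V\oplus U\oplus W\oplus W .
\]
This construction commutes with additive functors. In a stable category, we may cancel the identity submatrix in rows $1,3,5$ and columns $1,3,4$. What remains is $(a,-b)\colon U\to V\oplus W$. So the cofibre of the matrix is the pushout of the diagram.

Apply the construction to $D$ in each of the $k$ variables in turn, working in the category of diagrams in the other variables. We obtain a $k$-cube $F$ such that $\bS_F$ has total cofibre $X$. Every row and column of the matrix contains an identity, so each step makes the spans in the current direction full. The spans in the other directions are replaced by direct sums of such spans. Hence $F$ is full.
\end{proof}

We next model cofibres by graphs. For $f\colon\Gamma_0\to\Gamma_1$ in $\cG_{k-1}$, define
\[
\mathsf C(f)=\Bigl(\bigsqcup_{n<0}\Gamma_0\ \sqcup\ \bigsqcup_{n\geq0}\Gamma_1\Bigr)\rtimes(1+\sigma)\in\cG_k .
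\]
Here $\sigma$ maps the $n$th summand to the $(n+1)$st, by $f$ if $n=-1$ and by the identity otherwise. This is functorial in $f$. Let $L$ be the 1-graph with vertex set $\Z$ that has, for each $n$, a loop at $n$ and an edge with range $n$ and source $n+1$. Let $L_+$ be its subgraph on the vertices $n\geq0$. Then
\[
\mathsf C(\mathrm{id}_\Gamma)=\Gamma\times L,\qquad\mathsf C(\emptyset\to\Gamma)=\Gamma\times L_+ .
\]

\begin{lemma}\label{lem:cone}
There is an equivalence $\bK(\mathsf C(f))\simeq\cof\bK(f)$, natural in $f$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pimsner}, $K_*(C^*(L))=0$, while $C^*(L_+)$ has $K_1=0$ and $K_0=\Z$, generated by the projection $p$ of the vertex $0$. The algebra of a product graph is the tensor product of the algebras \cite{kp,bbg}. The complex K\"unneth theorem therefore shows that $\bK(\Gamma\times L)=0$, and that $a\mapsto a\otimes p$ induces an equivalence $\bK(\Gamma)\to\bK(\Gamma\times L_+)$. The latter is natural for correspondences, being the exterior product with a fixed Hilbert module.

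The following diagram in $\cG_k$ is functorial in $f$:
\[
\begin{array}{ccccc}
\Gamma_0\times L_+&\longrightarrow&\Gamma_0\times L&\longrightarrow&\mathsf C(\Gamma_0\to\emptyset)\\
\downarrow&&\downarrow&&\|\\
\Gamma_1\times L_+&\longrightarrow&\mathsf C(f)&\longrightarrow&\mathsf C(\Gamma_0\to\emptyset).
\end{array}
\]
In each middle graph, the vertices in levels $n\geq0$ form a hereditary set. It is saturated, since every vertex receives an edge of each degree $e_i$ from its own level. By \cite[Theorem 5.2]{rsy1}, the algebra of the left graph is a full corner of the corresponding ideal, and the algebra of the right graph is the quotient. These identifications respect conjugations, and the horizontal correspondences are those of the inclusion and the quotient map. Thus $\bK$ takes both rows to cofibre sequences, and so takes the left square to a pushout. The first paragraph identifies this pushout with $\cof\bK(f)$.
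\end{proof}

Call a $k$-graph \emph{strongly connected} if there is a path from any vertex to any other.

\begin{proposition}\label{prop:graph}
For every $k$-complex $X$ with $k\geq1$, there is a strongly connected $\Lambda\in\cG_k$ such that $C^*\sr(\Lambda,\gamma)$ is a stable real Kirchberg algebra and $\bK(\Lambda)\simeq\Phi X$.
\end{proposition}

\begin{proof}
Applying $\mathsf C$ in each direction in turn takes a $k$-cube $F$, functorially, to a graph $\Lambda_F\in\cG_k$. Its vertex set is $\bigsqcup_{n\in\Z^k}F(\epsilon(n))$, where $\epsilon(n)_i$ is $0$ for $n_i<0$ and $1$ otherwise. A map of cubes acts summand by summand. By Lemma \ref{lem:cone}, $\bK(\Lambda_F)$ is the total cofibre of $\bK(F)$. Taking $F$ from Proposition \ref{prop:cube}, we get $\bK(\Lambda_F)\simeq\Phi X$.

Give the set $\Z$ the trivial action. The constant cube at $\Z$ has graph $\Theta=\Z\times L^k$, and $\bK(\Theta)=0$. Put $V=F(0,\dots,0)$ and $W=F(1,\dots,1)$. Choose a span $\Z\leftarrow V\xrightarrow{=}V$ whose left map has single orbits as its nonempty fibres, and a span $W\xleftarrow{=}W\to\Z$ with constant right map. Regarding sets as constant cubes, we have maps of cubes
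\[
\Z\to V\to F\to W\to\Z .
\]
They induce morphisms $u_1\colon\Theta\to\Lambda_F$ and $u_2\colon\Lambda_F\to\Theta$. Since $F$ is full, the map $s$ of $u_1$ and the map $r$ of $u_2$ are onto. Let $u_3$ be the sum of the automorphisms of $\Theta$ that translate $\Theta^0=\Z^{k+1}$ by the basis vectors and their negatives. Then $u=u_1+u_2+u_3$ is an endomorphism of $\Lambda_F\sqcup\Theta$ whose span, viewed as a directed graph, is strongly connected.

Write $\Lambda_F\sqcup\Theta=\Gamma\rtimes t$, where $t=1+\sigma$ is full, and regard $u$ as an endomorphism of $\Gamma$. In the spirit of the Cuntz splice, put
\[
\Lambda=(\Gamma\sqcup\Gamma)\rtimes t',\qquad t'=\begin{pmatrix}t+u&u\\1&2\end{pmatrix}.
\]
After applying $\bK$ we have
\[
t'-1=\begin{pmatrix}1&u\\0&1\end{pmatrix}\begin{pmatrix}t-1&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
The outer factors are invertible, so Lemma \ref{lem:pimsner} gives $\bK(\Lambda)\simeq\bK(\Gamma\rtimes t)\simeq\Phi X$.

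The edges of degree $e_k$ already make $\Lambda$ strongly connected, and hence cofinal. The graph $\Gamma$ has a summand $L^{k-1}$ coming from $\Theta$. So the entry $2$ of $t'$ gives a subgraph $L^{k-1}\times E$ of $\Lambda$, where $E$ has one vertex and two loops. Take the product of loop-free infinite paths in the factors $L$ with a path in $E$ that is not eventually periodic. The shifts of this infinite path are pairwise distinct. By strong connectivity, every vertex is the range of a path with this property, so $\Lambda$ is aperiodic.

The algebra of an aperiodic cofinal $k$-graph is simple \cite[Proposition 4.8]{kp}. It is purely infinite if, in addition, every vertex can be reached from a loop with an entrance \cite[Proposition 8.8]{sims}, and the loops of $E$ provide this. Also $C^*(\Lambda)$ is nuclear and satisfies the UCT \cite[Theorem 5.5]{kp}. Thus $A=C^*\sr(\Lambda,\gamma)$ is a real Kirchberg algebra, and it is itself simple and purely infinite by \cite[Theorem 3.9]{brs}.

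Finally, the infinitely many orbits of vertices give nonzero projections $p_1,p_2,\dots$ in $A$ that sum strictly to $1$. Each dominates a projection equivalent to $p_1$. So the Hilbert $p_1Ap_1$-module $Ap_1$ contains $\ell^2(p_1Ap_1)$ as a summand, and is isomorphic to it by Kasparov's stabilization theorem. Hence $A\cong\cK(Ap_1)$ is stable.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be a stable real Kirchberg algebra and let $k\geq1$. The following are equivalent.
\begin{enumerate}
\item $A\cong C^*\sr(\Lambda,\gamma)$ for a row-finite, source-free, strongly connected $k$-graph with involution $(\Lambda,\gamma)$.
\item $K\crt(A)\cong K\crt(C^*\sr(\Lambda,\gamma))$ for a finitely aligned $k$-graph with involution $(\Lambda,\gamma)$.
\item $A$ satisfies condition $(\mathrm I_k)$ of \eqref{eq:table}.
\end{enumerate}
The same holds if we require $\gamma=\mathrm{id}$ in \textup{(1)} and \textup{(2)}, and replace $(\mathrm I_k)$ by $(\mathrm T_k)$. In particular, every stable real Kirchberg algebra is isomorphic to $C^*\sr(\Lambda)$ for a 4-graph $\Lambda$.
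\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem \ref{thm:necessary}. Assume (3), and take $G=\Z_2$ or $G$ trivial as appropriate. The module $\bK(A)$ is countable since $A$ is separable. Propositions \ref{prop:complex} and \ref{prop:graph} give a graph as in (1) whose algebra is a stable real Kirchberg algebra with $\bK(\Lambda)\simeq\bK(A)$ as $KO$-modules. The two algebras then have isomorphic united $K$-theory, so they are isomorphic by \cite[Theorem 10.2]{brs}.
\end{proof}

\begin{corollary}
Let $n\geq3$ be odd. There is a row-finite source-free 4-graph $\Lambda$ with $C^*\sr(\Lambda)\cong\cK\sr\otimes\E_n$, so that $\E_n$ is a corner of $C^*\sr(\Lambda)$. For no finitely aligned graph $\Lambda$ of rank at most 3 is $C^*\sr(\Lambda)$ Morita equivalent to $\E_n$.
\end{corollary}

\begin{proof}
Condition $(\mathrm T_4)$ is empty, and $(\mathrm T_k)$ fails for $k\leq3$ by \eqref{eq:En}.
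\end{proof}

\section{Appendix -- minimal ranks for the suspension algebras}\label{sec:appendix}

Let $A_i$ be the stable real Kirchberg algebra with the united $K$-theory of $S^i\R$.

\begin{proposition}
The least rank of a graph realizing $A_i$ is given by the following table.
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
i \bmod 8&0&1&2&3&4&5&6&7\\
\hline\hline
\text{with involution}&1&1&2&3&2&2&1&1\\
\hline
\text{trivial involution}&1&3&4&4&3&3&2&1\\
\hline
\end{array}
\]
\end{proposition}

\begin{proof}
We have $KO_j(A_i)=KO_{i+j}(\R)$, and $KU_1(A_i)$ is free. For $i=0,\dots,7$ the triples $(KO_5,KO_6,KO_7)$ are
\begin{gather*}
(0,0,0),\quad(0,0,\Z),\quad(0,\Z,\Z_2),\quad(\Z,\Z_2,\Z_2),\\
(\Z_2,\Z_2,0),\quad(\Z_2,0,\Z),\quad(0,\Z,0),\quad(\Z,0,0).
\end{gather*}
The map $\eta_6$ is nonzero only for $i=2$, where its domain is free, and for $i=3$, where it is an isomorphism of $\Z_2$. Now apply Theorem \ref{thm:main}.
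\end{proof}

\end{document}
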